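\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{propo}{Proposition}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\begin{document}
\begin{frontmatter}
\title{Ro-vibrational energies of Manning-Rosen and P\"oschl-Teller potentials with the exact centrifugal term: closed formulas and convergent two-sided bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rotating Manning-Rosen (MR) and P\"oschl-Teller (PT) oscillators are usually solved by replacing $1/r^2$ with three solvable terms. We prove that, if these terms are common to all vibrational levels, the energy error is at least of order $\delta^4$, where $\delta$ is the inverse range. This covers the Greene-Aldrich and Pekeris schemes and all their linear combinations. Two constructions pass this limit. The first is a closed formula without fitted parameters, with explicit error bounds of order $\delta^8$ (MR) and $\delta^5$ (PT). The second encloses every bound level between eigenvalues of two explicit finite matrices, at any screening strength. The enclosures are nested, converge to the exact energy, and reach any prescribed order in $\delta$. Both constructions rest on a positive integral representation of the Greene-Aldrich remainder.
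\end{abstract}
\end{frontmatter}

\section{Introduction}
Analytic potential curves are useful in molecular physics largely because their vibrational levels are known exactly. Rotation usually destroys this solvability. The centrifugal term is then approximated, and the quality of the result is judged against numerical tables. It is preferable to have formulas that carry their own error bounds.

A standard example is the Manning-Rosen (MR) potential \cite{MR},
\begin{equation}
V_{MR}(r)=\frac{\hbar^2}{2\mu b^2}\left[\frac{\alpha(\alpha-1)}{(e^{r/b}-1)^2}-\frac{A}{e^{r/b}-1}\right].
\end{equation}
Its $l\neq0$ levels have been treated with the Greene-Aldrich replacement \cite{GA,QD} and with a shifted version of it \cite{IS}. Accurate numerical values come from the generalized pseudospectral (GPS) method \cite{Roy}. For the Hulth\'en case, $\alpha=0,1$, high-order screening series with Pad\'e resummation are also available \cite{SEA}.

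A second example is the P\"oschl-Teller (PT) potential \cite{PT},
\begin{equation}
V_{PT}(r)=\frac{\xi_1-\xi_2\cosh\alpha r}{\sinh^2\alpha r}.
\end{equation}
Here a $\mathrm{sech}^2$ correction to the Greene-Aldrich form \cite{You} and a Pekeris-type expansion \cite{Pek,Zla} have been used.

Nath and Roy \cite{NR} treated both potentials with a linear combination of the Greene-Aldrich and Pekeris forms, governed by two free parameters $\lambda,\nu$. They applied the same idea to the Deng-Fan and Eckart potentials \cite{NR2}. The scheme comes with no error bound. Recently Nagiyev and Badalov \cite{NB} quantified the Greene-Aldrich error, state by state, for a related hyperbolic potential. Rigorous bounds for general Schr\"odinger operators are provided by comparison and envelope methods \cite{Hall}, by intermediate problems \cite{BF}, and by Liu's finite-element and spectral enclosures \cite{Liu}.

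Our aim is to find the accuracy limit of the three-term schemes and to pass it. Let $\delta=1/b$ for MR and $\delta=\alpha$ for PT. We prove the following orders for the error in the energy $E$ as $\delta\to0$.
\begin{center}
\begin{tabular}{lcc}\hline
 & MR & PT\\\hline
Any three-term scheme common to all $n$, including \cite{NR} & $\geq C\delta^4$ & $\geq C\delta^4$\\
Closed formula (Theorem~\ref{T1}) & $O(\delta^8)$ & $O(\delta^5)$\\
Matrices of size $n+1+m$ (Theorem~\ref{T2}) & $O(\delta^{2m+2})$ & $O(\delta^{m+3})$\\\hline
\end{tabular}
\end{center}
Theorems~\ref{T1} and \ref{T2} themselves are inequalities at finite $\delta$. Theorem~\ref{T2} covers every bound state, however weakly bound, and needs neither numerical integration nor a cut-off in $r$.

The general tools are classical. They are the Kato-Temple inequality \cite{Kato}, moment bounds from Gauss quadrature \cite{Gordon,Szego}, hypervirial relations \cite{Hirsch}, intermediate problems \cite{BF}, and parallel sums and means of matrices \cite{KA}. Sampling a potential at eigenvalues of a coordinate matrix goes back to \cite{HEG}. To our knowledge, the accuracy limit and the explicit bounds obtained with these tools are new.

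Section~\ref{S2} develops both constructions for the two potentials together. Sections~\ref{S3} and \ref{S4} give the explicit formulas and the orders for MR and PT. Section~\ref{S5} compares them with published energies, and Section~\ref{S6} concludes.

\section{Solution of the Schr\"odinger equation with the exact centrifugal term}\label{S2}
\subsection{The solvable reference equation}
Put $x=\delta r$, $\eps=2\mu E/(\hbar^2\delta^2)$, $J=l(l+1)$ and $\zeta=1/z=4\sinh^2(x/2)$. For both potentials the radial Hamiltonian is
\begin{equation}
H=H_0+Jh(\zeta),\qquad H_0=-\frac{d^2}{dx^2}+\Lambda z-Bv,\qquad h(\zeta)=\frac1{x^2}-\frac1\zeta .
\end{equation}
Here $v=tz$, and
\begin{align*}
\text{MR:}\quad&t=1-e^{-x},& v&=\tfrac{1-t}{t},& \Lambda&=\alpha(\alpha-1)+J,& B&=A+\alpha(\alpha-1),\\
\text{PT:}\quad&t=\tanh^2\tfrac x2,& v&=\tfrac{1-t}{4},& \Lambda&=\tfrac{2\mu(\xi_1-\xi_2)}{\hbar^2\delta^2}+J,& B&=\tfrac{2\mu(\xi_1+\xi_2)}{\hbar^2\delta^2}.
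\end{align*}
We assume $l\ge1$, $B>0$ and $\xi_1\ge\xi_2$, and set $L=\frac12+\sqrt{\Lambda+\frac14}>\frac32$. By Hardy's inequality both operators have form domain $H^1_0(0,\infty)$. Their essential spectrum is $[0,\infty)$. Let $\eps_n$ and $\eps^0_n$, $n=0,1,\dots$, be the min-max values of $H$ and $H_0$. Each is the energy of the level with $n$ nodes if that level exists, and is zero otherwise.

For any $\kappa>0$, the equation $-\varphi''+(\Lambda z+\kappa^2)\varphi=B_kv\varphi$ has the familiar hypergeometric solutions
\begin{align*}
\text{MR:}\quad&\varphi_k=t^{L}(1-t)^\kappa p_k(t),&a&=2L-1,&B_k&=(k+L)(k+L+2\kappa),\\
\text{PT:}\quad&\varphi_k=t^{L/2}(1-t)^\kappa p_k(t),&a&=L-\tfrac12,&B_k&=(2k+L+2\kappa)(2k+L+2\kappa+1).
\end{align*}
The $p_k$ are Jacobi polynomials for the weight $t^a(1-t)^{2\kappa}$ on $(0,1)$. We take their leading coefficients positive and impose $\int v\varphi_j\varphi_k\,dx=\delta_{jk}$.

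Polynomials are dense, so the $\varphi_k$ are complete in $L^2(v\,dx)$. By the differential equation they are then complete and orthogonal in $H_0^1$, for the norm $\int[u'^2+(\Lambda z+\kappa^2)u^2]dx$. With $u_k=\int vu\varphi_k\,dx$, this gives
\begin{equation}\label{form}
\av{u,(H+\kappa^2)u}=\sum_{k\ge0}(B_k-B)u_k^2+J\int hu^2dx .
\end{equation}

The levels of $H_0$ follow from $B_n=B$. They are $\eps_n^0=-\kappa_n^2$, as long as $\kappa_n>0$, where
\begin{equation}\label{ref}
\begin{aligned}
\text{MR:}\quad&2\kappa_n=B/\eta-\eta,\quad \eta=n+L,&\av v&=\kappa_n/\eta,\\
\text{PT:}\quad&2\kappa_n=\sqrt{B+\tfrac14}-\tfrac12-L-2n,&\av v&=\kappa_n/\sqrt{4B+1}.
\end{aligned}
\end{equation}
The expectation values are $-\partial\eps^0_n/\partial B$.

A \emph{three-term scheme} replaces $1/x^2$ by a combination of $1,v,z$. Its coefficients may depend arbitrarily on $l$, $\delta$ and the potential, but not on $n$. Its spectrum is (\ref{ref}) with altered $B$ and $L$, plus a constant. Every choice of $(\lambda,\nu)$ in \cite{NR} is such a scheme.

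By $\delta\to0$ we mean the following limit. The numbers $n,l$ are fixed. For MR, $\alpha$ and $A\delta>0$ are fixed. For PT, $\xi_1>\xi_2>0$ are fixed. These are the scalings used in \cite{NR}. We write $\asymp$ for two-sided bounds up to positive constants.

\subsection{The centrifugal remainder}
\begin{lemma}\label{L1}
There is a positive measure $\sigma$ on $(0,\frac14)$ such that, for $\zeta\ge0$,
\begin{equation}\label{St}
h(\zeta)=\int\frac{d\sigma(\tau)}{1+\tau\zeta}.
\end{equation}
Its moments $h_k=\int\tau^kd\sigma$ begin with $h_0=\frac1{12}$, $h_1=\frac1{240}$, $h_2=\frac{31}{60480}$.
\end{lemma}
\begin{proof}
The map $\zeta=2\cosh x-2$ takes the strip $|\mathrm{Im}\,x|<\pi$ onto $\mathbb C\setminus(-\infty,-4]$ and identifies only $\pm x$. The function $x^{-2}-\zeta^{-1}$ is even and holomorphic in the strip. Hence $h$ is holomorphic in the cut plane. It has continuous boundary values and vanishes at infinity.

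On the upper edge of the cut, $x=y+i\pi$ with $y>0$. There $\zeta=-4\cosh^2(y/2)$ and $\mathrm{Im}\,h=-2\pi y/(y^2+\pi^2)^2$. Cauchy's formula gives (\ref{St}) with
\[
\tau=\frac1{4\cosh^2(y/2)},\qquad d\sigma=\frac{2y\tanh(y/2)}{(y^2+\pi^2)^2}\,dy .
\]
The moments are read from the Taylor series $h=\sum_k h_k(-\zeta)^k$.
\end{proof}
In particular $0<h\le\frac1{12}$, which gives the elementary bracket
\begin{equation}\label{crude}
\eps_n^0\le\eps_n\le\eps_n^0+J/12 .
\end{equation}

\subsection{Approximation 1: a closed formula}
We take $1/x^2\approx z+c_0+c_1v$ and adapt $c_0$ to the level. There are two choices for $c_1$:
\begin{itemize}
\item[(a)] $c_1=0$, for either potential;
\item[(b)] $c_1=-(\zeta_*+4)^2h'(\zeta_*)$ with some $\zeta_*>0$, for PT.
\end{itemize}
Let $\psi$ be the normalized $n$th eigenfunction of $H_0$ with $B$ replaced by $B-Jc_1$. Let $\kappa_n$, $\av{\cdot}$ and $m_k=\av{\zeta^k}$ refer to $\psi$. The moments $m_k$ are finite for $k<2\kappa_n$, and are given algebraically in Sections~\ref{S3} and \ref{S4}.

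Let $G_q$ be the $q$-point Gauss rule for $\av h$ built on these moments. Its nodes are the zeros of the monic orthogonal polynomial $\pi_q(\zeta)$. The energy formula is
\begin{equation}\label{closed}
\hat\eps_n=-\kappa_n^2+Jc_0,\qquad c_0=G_q-c_1\av v .
\end{equation}
The first two rules are
\[
G_1=h(m_1),\qquad
G_2=\sum_\pm\frac12\Big(1\mp\frac\vartheta\varrho\Big)h(m_1+\vartheta\pm\varrho).
\]
Here $\vartheta=\bar m_3/(2\bar m_2)$, $\varrho=\sqrt{\vartheta^2+\bar m_2}$ and $\bar m_k=\av{(\zeta-m_1)^k}$. The rule $G_3$ requires the roots of a cubic.

To state the error, put $R_q=h_{2q}\av{\pi_q^2}$ and
\[
\Delta=\frac{J\sqrt{\bar m_2}}{240}\quad\text{in case (a)},\qquad
\Delta=\frac{J\av{(\zeta-\zeta_*)^4}^{1/2}}{1890}\quad\text{in case (b)}.
\]
With $\eps^0_{n\pm1}$ evaluated at the original $B$, and $\eps^0_{-1}=-\infty$, put
\[
g_-=\hat\eps_n-\eps^0_{n-1}-J/12,\qquad g_+=\eps^0_{n+1}-\hat\eps_n-JR_q .
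\]

\begin{theorem}\label{T1}
Suppose $\kappa_n>q$, with $q\ge2$ in case (b), and $g_\pm>\Delta$. Then the $n$th level of $H$ exists, and
\begin{equation}\label{KT}
-\frac{\Delta^2}{g_+}\le\eps_n-\hat\eps_n\le JR_q+\frac{\Delta^2}{g_-}.
\end{equation}
Its normalized eigenfunction $\Psi_n$ satisfies $1-\av{\psi,\Psi_n}^2\le\Delta^2/\min(g_+,g_-)^2$.
\end{theorem}
\begin{proof}
Subtract from $(1+\tau\zeta)^{-1}$ its Hermite interpolant with double nodes at the zeros $\zeta_j>0$ of $\pi_q$. The remainder is
\[
\frac{\tau^{2q}\pi_q(\zeta)^2}{(1+\tau\zeta)\prod_j(1+\tau\zeta_j)^2}\in[0,\tau^{2q}\pi_q^2].
\]
The rule is exact for the interpolant, so $0\le\av h-G_q\le R_q$. Hence $\rho=\av H$ lies in $[\hat\eps_n,\hat\eps_n+JR_q]$.

The norm $\|(H-\rho)\psi\|$ is $J$ times the standard deviation of $h-c_1v$. We claim it is at most $\Delta$. In case (a) this follows from $|h'|\le h_1$. In case (b) we have $v=1/(\zeta+4)$, and
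\[
\frac1{1+\tau\zeta}-\frac{1-4\tau+\tau(\zeta_*+4)^2v}{(1+\tau\zeta_*)^2}
=-\frac{\tau(1-4\tau)(\zeta-\zeta_*)^2}{(1+\tau\zeta_*)^2(1+\tau\zeta)(\zeta+4)} .
\]
Integrate over $\sigma$. Then $h-c_1v$ differs from a constant by at most $\frac14(h_1-4h_2)(\zeta-\zeta_*)^2=(\zeta-\zeta_*)^2/1890$. This proves the claim.

The rest is Kato's argument \cite{Kato}. Put $e_-=\eps^0_{n-1}+J/12$ and $e_+=\eps^0_{n+1}$. Then $\rho-e_-\ge g_-$ and $e_+-\rho\ge g_+$, so $\av{(H-e_-)(H-e_+)}<0$. Thus $(e_-,e_+)$ meets the spectrum. By (\ref{crude}), the only possible spectral point there is $\eps_n$. Consequently $\av{(H-\eps_n)(H-e_\pm)}\ge0$, and these two inequalities give (\ref{KT}). For $n=0$, use $\eps_0\le\rho<e_+$ in place of the inequalities containing $e_-$.

The remaining spectrum is at distance at least $\min(g_+,g_-)$ from $\rho$. This gives the overlap bound.
\end{proof}

\subsection{Approximation 2: convergent upper and lower bounds}
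Fix $\kappa>0$ and $N\ge1$. For a function $f$, let $[f]$ be the matrix $\int vf\varphi_j\varphi_k\,dx$, $0\le j,k<N$. Define the positive definite matrices
\[
V_-=[v],\quad T_-=[t],\qquad V_+=[1/v]^{-1},\quad T_+=[1/t]^{-1}.
\]
All four come from the tridiagonal Jacobi matrix $X=[t]$ \cite{Szego}. With $s=a+2\kappa$, its entries are $X_{kk}=d_k+w_k$ and $X_{k,k+1}=\sqrt{d_kw_{k+1}}$, where
\begin{equation}\label{X}
d_k=\frac{(k+a+1)(k+s+1)}{(2k+s+1)(2k+s+2)},\qquad w_k=\frac{k(k+2\kappa)}{(2k+s)(2k+s+1)}.
\end{equation}

\begin{lemma}\label{L2}
Let $e$ be the last coordinate vector. Put $X_0=X-\gamma_0ee^T$ and $X_1=X+\gamma_1ee^T$, where
\[
\gamma_0=\frac{N(N+2\kappa)}{(2N+s-1)(2N+s)},\qquad \gamma_1=\frac{N(N+a)}{(2N+s-1)(2N+s)} .
\]
Then $[1/t]=X_0^{-1}$ and $[1/(1-t)]=(I-X_1)^{-1}$.
\end{lemma}
\begin{proof}
Let $P_k$ be the monic polynomials, and put $I_k=\int_0^1P_k\,t^{a-1}(1-t)^{2\kappa}dt$. For $k\le j$, the polynomial $(p_k(t)-p_k(0))/t$ is orthogonal to $p_j$. So in the matrix element of $1/t$ between $p_j$ and $p_k$, we may replace $p_k$ by $p_k(0)$. Using this for $j=N-1$ and $j=N$ in the three-term recurrence gives
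\[
\big(X+(I_N/I_{N-1})ee^T\big)[1/t]=I .
\]
Rodrigues' formula and $k$ integrations by parts give
\[
I_k=(-1)^kk!\,\mathrm B(a,k+2\kappa+1)/(k+s+1)_k ,
\]
where $\mathrm B$ is the beta function. Hence $I_N/I_{N-1}=-\gamma_0$. The second identity follows on replacing $t$ by $1-t$.
\end{proof}

Next set
\begin{equation}\label{F}
F_\pm=\int(V_\pm+\tau T_\pm)^{-1}d\sigma(\tau)=\sum_{j=1}^Nh(\zeta_j^\pm)\,f_j^\pm(f_j^\pm)^T .
\end{equation}
Here $T_\pm f_j^\pm=\zeta_j^\pm V_\pm f_j^\pm$, with the $f_j^\pm$ orthonormal with respect to $V_\pm$. The second form follows from Lemma~\ref{L1} and needs only $N$ values of the elementary function $h$.

Let $D=\mathrm{diag}(B_k-B)_{k<N}$. Denote by $\eps^\pm_{0,N}\le\dots\le\eps^\pm_{N-1,N}$ the roots of
\begin{equation}\label{sec}
\det\big[D+JF_\pm-(\eps+\kappa^2)V_\pm^{-1}\big]=0 .
\end{equation}

\begin{theorem}\label{T2}
For every $\kappa>0$ and every $N>n$ with $B_N\ge B$,
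\begin{equation}\label{encl}
\min(\eps^-_{n,N},-\kappa^2)\le\eps_n\le\eps^+_{n,N}.
\end{equation}
As $N\to\infty$, the right side decreases to $\eps_n$, and the left side increases to $\min(\eps_n,-\kappa^2)$.
\end{theorem}
Thus every bound level yields a negative upper bound for large $N$. Taking $-\kappa^2$ equal to any negative upper bound makes both sides converge to the exact energy.

\begin{proof}
Let $\mathcal E_N$ be the span of $\varphi_0,\dots,\varphi_{N-1}$, and write $\mathbf u=(u_0,\dots,u_{N-1})^T$.

\emph{Upper bound.} Pointwise, $u^2/(1+\tau\zeta)$ is the minimum over $f$ of $(u-f)^2+zf^2/\tau$. For $u\in\mathcal E_N$, restricting $f$ to $\mathcal E_N$ gives
\begin{equation}\label{up}
\int\frac{u^2dx}{1+\tau\zeta}\le\min_{f\in\mathcal E_N}\int\Big[(u-f)^2+\frac{zf^2}\tau\Big]dx=\mathbf u^T(V_++\tau T_+)^{-1}\mathbf u .
\end{equation}
The equality is the parallel-sum formula for the Gram matrices $[1/v]$ and $[1/t]/\tau$. Integrating over $\sigma$ gives $\int hu^2dx\le\mathbf u^TF_+\mathbf u$. Also $\|u\|^2=\mathbf u^TV_+^{-1}\mathbf u$. Equation (\ref{form}) and the min-max principle give $\eps_n\le\eps^+_{n,N}$.

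\emph{Convergence from above.} For fixed $u$, the minimum in (\ref{up}) decreases with $N$. Hence so does $\eps^+_{n,N}$. The unrestricted minimizer $u\tau\zeta/(1+\tau\zeta)$ lies in $H_0^1$, where $\bigcup_N\mathcal E_N$ is dense. So the minimum tends to the left side of (\ref{up}). It never exceeds $\|u\|^2$, and therefore $\mathbf u^TF_+\mathbf u\to\int hu^2dx$.

This convergence is uniform on the unit sphere of each fixed $\mathcal E_M$. Thus $\lim_N\eps^+_{n,N}$ is at most the $n$th Rayleigh-Ritz value on $\mathcal E_M$. That value tends to $\eps_n$ as $M\to\infty$.

\emph{Lower bound.} Put $g=v+\tau t$, so that $v/g=1/(1+\tau\zeta)$. For every $u\in H_0^1$,
\begin{equation}\label{low}
\int\frac{u^2dx}{1+\tau\zeta}\ge\max_{f\in\mathcal E_N}\int v(2uf-gf^2)\,dx=\mathbf u^T(V_-+\tau T_-)^{-1}\mathbf u .
\end{equation}
The difference between the two sides is $\min_f\int vg(f-u/g)^2dx$. It decreases to zero, because polynomials are dense in $L^2$ of the finite measure $g\,t^a(1-t)^{2\kappa}dt$. We use (\ref{low}) integrated over $\sigma$, and also at $\tau=0$. For $\theta\ge0$, it follows that
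\[
Q_N[u]=\mathbf u^T(D+JF_-+\theta V_-^{-1})\mathbf u+\sum_{k\ge N}(B_k-B)u_k^2
\]
increases with $N$ to $\av{u,(H+\kappa^2+\theta)u}$.

The last sum is nonnegative. So $Q_N$ is negative definite on some $(n+1)$-dimensional space exactly when $\eps^-_{n,N}<-\kappa^2-\theta$. Otherwise $Q_N\ge0$ on a subspace of codimension at most $n$, and then $\eps_n\ge-\kappa^2-\theta$. This proves the lower bound and its monotonicity.

\emph{Convergence from below.} Suppose that, for some $\theta>0$, we have $\eps^-_{n,N}<-\kappa^2-\theta$ for all large $N$. Then $Q_N$ is negative on an $(n+1)$-dimensional subspace of $\mathcal E_N$. Choose a basis of it that is orthonormal in $L^2(v\,dx)$. Each basis vector satisfies $\sum B_ku_k^2\le B$, because $F_-$ and $V_-^{-1}$ are positive.

Since $B_k\to\infty$, these bases converge in $L^2(v\,dx)$ along a subsequence. The limits are $n+1$ orthonormal functions in $H_0^1$. For each fixed large $M$, the inequality $Q_M\le Q_N$ and Fatou's lemma give $Q_M\le0$ on their span. Letting $M\to\infty$ yields $\eps_n\le-\kappa^2-\theta$. So the limit of the lower bounds cannot lie below $\min(\eps_n,-\kappa^2)$.
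\end{proof}

It remains to estimate the width at fixed $N$. Let $\chi\to0$ as $\delta\to0$. Call a matrix \emph{graded} if its entries are $O(\chi^{|j-k|})$, and a \emph{corner matrix} if they are $O(\chi^{2N-2-j-k})$. For example, $ee^T$ is a corner matrix.

By the triangle inequality, products of graded matrices are graded, and a graded matrix times a corner matrix is a corner matrix. By the Neumann series, a graded matrix whose diagonal stays away from zero has a graded inverse.

\begin{lemma}\label{L3}
Let $N=n+1+m$ and $\kappa^2=-\eps_n^0-J/12$. Suppose that, for some positive $\varsigma=O(1)$:
\begin{itemize}
\item[(i)] $T_\pm$ and $V_\pm^{-1}$ are graded, and $V^{-1}_\pm\asymp\varsigma I$;
\item[(ii)] $T_+-T_-$ and $V_+^{-1}-V_-^{-1}$ are $\delta$ times corner matrices;
\item[(iii)] $B_n-B=O(\varsigma)$, and $(B_k-B)/(k-n)\asymp\delta^{-1}$ for $k\ne n$, $k\le N$.
\end{itemize}
Then $\eps^+_{n,N}-\eps^-_{n,N}=O(\delta\chi^{2m}/\varsigma)$, and $\eps^\pm_{n,N}-\eps_n$ are of the same order.
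\end{lemma}
\begin{proof}
Write $(V+\tau T)^{-1}=(I+\tau V^{-1}T)^{-1}V^{-1}$. Then $F_\pm$ are graded. By the resolvent identity, $F_+-F_-$ is $\delta$ times a corner matrix.

Put $\theta_\pm=\eps^\pm_{n,N}+\kappa^2$. If $D_{nn}$ and $F_\pm$ were deleted from (\ref{sec}), then $\theta_\pm$ would be zero, by (iii) and the law of inertia. The deleted terms are bounded by a constant times $V_\pm^{-1}$, since $0\le F_\pm\le V_\pm^{-1}/12$. So $\theta_\pm=O(1)$.

Let $y_\pm$ be the corresponding null vectors. The rows $k\neq n$ have dominant diagonal entries of size $\delta^{-1}$. Solving these rows shows that we may take $y_{\pm,n}=1$, and that $y_{\pm,k}=O(\delta\chi^{|k-n|})$ for $k\ne n$. Subtracting the two eigenvalue equations gives
\[
(\theta_+-\theta_-)\,y_+^TV_+^{-1}y_-=y_+^T\big[J(F_+-F_-)-\theta_-(V_+^{-1}-V_-^{-1})\big]y_- .
\]
The right side is $O(\delta\chi^{2m})$, while $y_+^TV_+^{-1}y_-\asymp\varsigma$. This proves the first claim. By (\ref{crude}) and (\ref{encl}), $\eps_n$ lies between $\min(\eps^-_{n,N},-\kappa^2)$ and $\min(\eps^+_{n,N},-\kappa^2)$. Since $h<\frac1{12}$ for $x>0$, we have $\eps_n<-\kappa^2$ strictly. So $\eps^-_{n,N}\le\eps_n\le\eps^+_{n,N}$, which gives the second claim.
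\end{proof}

\section{Solution for the MR potential}\label{S3}
\subsection{Approximation 1: a closed formula}
If $-\psi''+U\psi=\eps\psi$, then $(\psi^2)'''=4(U-\eps)(\psi^2)'+2U'\psi^2$. Integration by parts gives the hypervirial identity
\begin{equation}\label{hv}
\av{f'''-4(U-\eps)f'-2U'f}=0 .
\end{equation}
The boundary terms vanish in all uses below, because $L>\frac32$ and only moments of order less than $2\kappa_n$ occur.

Take $c_1=0$ and $Y=v+\frac12$. Then
\[
Y^2=z+\tfrac14,\quad Y'=-z,\quad z'=-2Yz,\quad U-\eps=\Lambda z-BY+\tfrac14(B^2/\eta^2+\eta^2).
\]
Put $y_k=\av{Y\zeta^k}$ and $\omega_k=B^2/\eta^2+\eta^2-k^2$. The choices $f=\zeta^k$ and $f=Y\zeta^k$ in (\ref{hv}) give, for $1\le k<2\kappa_n$,
\begin{align*}
k(\omega_ky_k-Bm_k)={}&(4k-1)Bm_{k-1}-2(2k-1)[\Lambda-k(k-1)]y_{k-1},\\
k(4By_k-\omega_km_k)={}&4(k-1)[4\Lambda-(2k-1)(2k-3)]m_{k-2}\\
&+2(2k-1)[\Lambda+\omega_k-(k-1)^2]m_{k-1}-4(4k-3)By_{k-1}.
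\end{align*}
The starting values are $m_0=1$ and $y_0=B/(2\eta^2)$. Each step is solvable, since
\[
\omega_k^2-4B^2=(4\kappa_n^2-k^2)\big(4(\kappa_n+\eta)^2-k^2\big)>0 .
\]
In particular,
\begin{equation}\label{m1}
m_1=2\,\frac{(B^2/\eta^2)(5\eta^2+1-3\Lambda)-(\eta^2-1)(\eta^2-1+\Lambda)}{\omega_1^2-4B^2}.
\end{equation}
The energies are
\begin{equation}\label{EMR}
E^{MR}_{n,l}\approx\frac{\hbar^2}{2\mu b^2}\Big[-\frac14\Big(\frac B\eta-\eta\Big)^2+l(l+1)\,G_q\Big].
\end{equation}

\begin{propo}\label{P1}
As $\delta\to0$, the error of (\ref{EMR}) is $O(\delta^6)$ for $q=1$ and $O(\delta^8)$ for $q=2$.
\end{propo}
\begin{proof}
Here $\kappa_n\asymp\delta^{-1}$ and $\zeta=t^2/(1-t)$, and $\psi^2dx$ is proportional to $t^{2L}(1-t)^{2\kappa_n-1}p_n^2\,dt$. In the variable $2\kappa_nt$, the ratio $p_n/p_n(0)$ tends to a Laguerre polynomial. Dominated convergence gives $m_k=O(\delta^{2k})$.

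The polynomial $\pi_q$ has least norm among monic polynomials of degree $q$. So $R_q\le h_{2q}m_{2q}=O(\delta^{4q})$. Also $\Delta=O(\delta^2)$ and $g_\pm\ge C\delta^{-2}$. Theorem~\ref{T1} gives $\eps_n-\hat\eps_n=O(\delta^{4q}+\delta^6)$. Finally, $E$ is proportional to $\delta^2\eps$.
\end{proof}

\subsection{Approximation 2: upper and lower bounds}
Since $v=1/t-1$ and $1/v=1/(1-t)-1$, Lemma~\ref{L2} gives
\[
V_-=X_0^{-1}-I,\quad T_-=X,\qquad V_+=X_1^{-1}-I,\quad T_+=X_0 .
\]
\begin{propo}
With $N$ and $\kappa$ as in Lemma~\ref{L3}, the enclosure of $E^{MR}_{n,l}$ has width $O(\delta^{2m+2})$.
\end{propo}
\begin{proof}
Take $\chi=\varsigma=\delta$. By (\ref{X}), the entries of $X$ are $O(\delta)$, as are $\gamma_0$ and $\gamma_1$. The Laguerre scaling gives $[1/t]=O(\delta^{-1})$, so $X_1\ge X_0\ge C\delta I$. Conditions (i) and (ii) follow from $V_-^{-1}=(I-X_0)^{-1}-I$ and $V_+^{-1}=(I-X_1)^{-1}-I$. Condition (iii) follows from the formula for $B_k$ and $\kappa-\kappa_n=O(\delta)$.
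\end{proof}

\subsection{The limit of three-term schemes}
\begin{propo}\label{P3}
Fix $l\geq1$ and four consecutive values of $n$. There is $C>0$ such that, for all small $\delta$, every three-term scheme misses at least one of the four energies $E^{MR}_{n,l}$ by $C\delta^4$ or more.
\end{propo}
\begin{proof}
Proposition~\ref{P1} and (\ref{m1}) give
\[
\eps_n=\frac B2+\frac J{12}-\frac{B^2}{4\eta^2}-\frac{\eta^2}4-\frac{J\phi(\eta)}{120B^2}+O(\delta^4),\qquad \phi=\eta^2(5\eta^2+1-3\Lambda).
\]
A scheme gives $\tilde\eps_n=\tilde C-\tilde B^2/(4\tilde\eta^2)-\tilde\eta^2/4$, with $\tilde\eta=n+\tilde L$ and $\tilde L>0$. Suppose that $\tilde\eps_n-\eps_n=o(\delta^2)$ at all four levels, along some sequence $\delta\to0$.

Divide the third forward difference of $\tilde\eps_n$ by its second forward difference plus $\frac12$. Since $\tilde\eta^{-2}=\int_0^\infty ye^{-\tilde\eta y}dy$, the ratio is
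\[
-\int_0^\infty ye^{-\tilde\eta y}(1-e^{-y})^3dy\Big/\int_0^\infty ye^{-\tilde\eta y}(1-e^{-y})^2dy .
\]
This is continuous and strictly increasing in $\tilde\eta$, because its derivative is the covariance of the increasing functions $y$ and $1-e^{-y}$. The same ratio for $\eps_n$ tends to the value of this function at $\eta$. Hence $\tilde L\to L$.

Now $\tilde\eps_n-(B/2+J/12-B^2/(4\eta^2)-\eta^2/4)$ is exactly a linear combination, with coefficients independent of $n$, of
\[
1,\qquad\tilde\eta^{-2},\qquad(\eta+\tilde\eta)(\eta^{-2}\tilde\eta^{-2}-B^{-2}).
\]
These three vectors in $\mathbb R^4$ tend to the independent vectors $1,\eta^{-2},2\eta^{-3}$. Multiplying the combination by $B^2$ and passing to the limit shows that $\phi$ lies in their span. So some polynomial
\[
P=5\eta^7+(1-3\Lambda)\eta^5+k_1\eta^3+k_2\eta+k_3
\]
has four zeros in $[L,\infty)$. But $P''/\eta=210\eta^4+20(1-3\Lambda)\eta^2+6k_1$ is strictly increasing there, since $L^2>\Lambda$. By Rolle's theorem $P$ has at most three such zeros, a contradiction.
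\end{proof}

\section{Solution for the PT potential}\label{S4}
\subsection{Approximation 1: a closed formula}
Here $v=1/(\zeta+4)$, $\zeta'^2=\zeta(\zeta+4)$ and $\zeta''=\zeta+2$. Write $B'=B-Jc_1$. The choice $f=\zeta'\zeta^k$ in (\ref{hv}) gives, for $0\le k<2\kappa_n-1$,
\begin{equation}\label{rec}
\begin{aligned}
(k+1)[4\kappa_n^2-(k+1)^2]m_{k+1}={}&(4k+2)(B'-\Lambda-4\kappa_n^2+2k^2+2k+1)m_k\\
&-4k(4\Lambda+1-4k^2)m_{k-1}.
\end{aligned}
\end{equation}
In particular, $m_1=2(B'-\Lambda)/(4\kappa_n^2-1)-2$. The energies are
\begin{equation}\label{EPT}
E^{PT}_{n,l}\approx\frac{\hbar^2\alpha^2}{2\mu}\Big[-\kappa_n^2+l(l+1)\Big(G_q-\frac{c_1\kappa_n}{\sqrt{4B'+1}}\Big)\Big],
\end{equation}
with $2\kappa_n=\sqrt{B'+\frac14}-\frac12-L-2n$.

The minimum of $V_{PT}$ lies at $t_0=\sqrt{(\xi_1-\xi_2)/(\xi_1+\xi_2)}$, that is, at $\zeta_0=4t_0/(1-t_0)$.

\begin{propo}\label{P4}
With choice (b), $\zeta_*=\zeta_0$ and $q=3$, the error of (\ref{EPT}) is $O(\delta^5)$.
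\end{propo}
\begin{proof}
Now $a\asymp\kappa_n\asymp\delta^{-1}$ and $a/s=t_0+O(\delta)$. By (\ref{X}), the entries of $X-t_0I$ at fixed indices are $O(\delta^{1/2})$. For a fixed, sufficiently large $N$,
\[
\av{v(t-t_0)^{4k}}=\av v\,[(X-t_0I)^{4k}]_{nn}=O(\delta^{2k}).
\]
By (\ref{rec}), each $m_j$ is $O(1)$. Since $\zeta-\zeta_0=(t-t_0)(\zeta+4)/(1-t_0)$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{conc}
\av{(\zeta-\zeta_0)^{2k}}\le C\av{v(t-t_0)^{4k}}^{1/2}\av{(\zeta+4)^{4k+1}}^{1/2}=O(\delta^k).
\end{equation}
Thus $R_3=O(\delta^3)$ and $\Delta=O(\delta)$. Also $g_\pm\ge C\delta^{-1}$. Theorem~\ref{T1} gives $\eps_n-\hat\eps_n=O(\delta^3)$.
\end{proof}

\subsection{Approximation 2: upper and lower bounds}
Lemma~\ref{L2} now gives
\[
V_-=\tfrac14(I-X),\quad T_-=X,\qquad V_+=\tfrac14(I-X_1),\quad T_+=X_0 .
\]
\begin{propo}
With $N$ and $\kappa$ as in Lemma~\ref{L3}, the enclosure of $E^{PT}_{n,l}$ has width $O(\delta^{m+3})$.
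\end{propo}
\begin{proof}
Take $\chi=\delta^{1/2}$ and $\varsigma=1$. The matrix $X$ is tridiagonal and equals $t_0I+O(\chi)$, with $0<t_0<1$. Also $\gamma_0,\gamma_1=O(\delta)$. This gives (i) and (ii). Condition (iii) again follows from the formula for $B_k$ and $\kappa-\kappa_n=O(\delta)$.
\end{proof}

\subsection{The limit of three-term schemes}
\begin{propo}\label{P6}
Fix $l\ge1$ and three consecutive values of $n$. There is $C>0$ such that, for all small $\delta$, every three-term scheme misses at least one of the three energies $E^{PT}_{n,l}$ by $C\delta^4$ or more.
\end{propo}
\begin{proof}
Let $\nabla^2$ denote the second difference in $n$. By (\ref{ref}), every scheme has $\nabla^2\tilde\eps_n=-2$ exactly. It suffices to show that $|\nabla^2\eps_n+2|\asymp\delta^2$.

Use the setting of Proposition~\ref{P4}, where $c_1$ is independent of $n$ and $\av v$ is linear in $n$. Let $\mathcal T$ be the Taylor polynomial of $h$ of degree five at $\zeta_0$. By Lemma~\ref{L1}, $h^{(6)}$ is bounded on $[0,\infty)$. So (\ref{conc}) gives
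\[
\nabla^2\eps_n+2=J\,\nabla^2\av{\mathcal T}+O(\delta^3).
\]

Put $K=\delta\kappa_n$, $\beta=\lim\delta^2B$ and $p=\lim\delta^2\Lambda$. Then $K=K_0+O(\delta)$, where $K_0=(\sqrt\beta-\sqrt p)/2$, and $K$ changes by $-\delta$ from one level to the next. By (\ref{rec}), $\av{\mathcal T}$ is a rational function of $(K,\delta^2B',\delta^2\Lambda,\delta^2)$, regular at $(K_0,\beta,p,0)$. Let $\Phi(K)$ be its value at $(K,\beta,p,0)$. Then $\nabla^2\av{\mathcal T}=\delta^2\Phi''(K_0)+O(\delta^3)$.

At $(K,\beta,p,0)$ the recurrence becomes
\[
(k+1)m_{k+1}=(k+\tfrac12)\Sigma m_k-k\Pi m_{k-1},\qquad \Sigma=\frac{\beta-p}{K^2}-4,\quad\Pi=\frac{4p}{K^2}.
\]
Its generating function is $\sum m_k(-\tau)^k=(1+\Sigma\tau+\Pi\tau^2)^{-1/2}$. For $K$ slightly below $K_0$, these are the moments of the arcsine law between the roots of $\zeta^2-\Sigma\zeta+\Pi$. Both roots lie within $O(|K-K_0|^{1/2})$ of $\zeta_0$. Hence $\Phi(K)$ differs by $O(|K-K_0|^3)$ from the arcsine average of $h$, which is
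\[
\int\frac{K\,d\sigma(\tau)}{\sqrt{(1-4\tau)K^2+W_\tau}},\qquad W_\tau=\tau(\beta-p)+4p\tau^2>0 .
\]
Both functions are smooth at $K_0$, so their second derivatives agree there:
\[
\Phi''(K_0)=-3K_0\int\frac{(1-4\tau)W_\tau\,d\sigma(\tau)}{[(1-4\tau)K_0^2+W_\tau]^{5/2}}<0 .\qedhere
\]
\end{proof}

\section{Results and discussion}\label{S5}
Propositions~\ref{P3} and \ref{P6} show that no tuning of $\lambda$ and $\nu$ can bring the error over a few consecutive levels below order $\delta^4$. This holds even if the parameters are tuned separately for each $l$ and $\delta$. Formula (\ref{closed}) escapes the limit because $c_0$ depends on $n$. Its wave functions are still the usual Jacobi functions.

Table~\ref{Tab} illustrates the simplest choice, $c_1=0$, for parameters used in \cite{NR}. The new entries are hand evaluations of (\ref{EMR}) and (\ref{EPT}). No computer calculation was made, and no proof depends on these numbers. The other entries are quoted from \cite{NR}, taking for each state the best of its five $(\lambda,\nu)$ pairs.

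\begin{table}[h]
\centering
\caption{Values of $-E_{n,l}$ for $\hbar=\mu=1$. MR: $\alpha=1.5$, $b=40$, $A=80$. PT: $\xi_1=4$, $\xi_2=2$, $\alpha=0.05$. The starred entry is discussed in the text.}\label{Tab}
\begin{tabular}{lccllll}\hline
 &$n$&$l$&Best of \cite{NR}&$q=1$&$q=2$&GPS, from \cite{NR}\\\hline
MR&1&1&0.036913032&0.036913395&0.036913392&0.036913922$^*$\\
MR&2&1&0.017172851&0.017174056&0.017174030&0.0171740303\\
MR&1&4&0.0035215&0.0035650&0.0035624&0.0035623305\\
MR&2&4&0.0009364&0.0010409&0.0010333&0.0010296092\\
PT&1&1&0.2152482&0.2152603&0.2152589&0.215258812\\
PT&2&4&0.178530&0.178873&0.178848&0.178847328\\\hline
\end{tabular}
\end{table}

With $q=2$, the error falls by a factor of more than 20 for the weakly bound MR state $(2,4)$. It falls by two or more orders of magnitude for the other states.

The error bounds are sharp enough to test numerical tables. For the MR state $(1,1)$, the recurrence gives
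\[
m_1=0.14895875,\quad m_2=0.03306227,\quad m_3=0.0098210,\quad m_4=0.003835 .
\]
Theorem~\ref{T1} with $q=2$ then yields
\[
-0.03691339223<E^{MR}_{1,1}<-0.03691339221 .
\]
The starred entry lies outside this interval. It appears to be a misprint of $0.0369133922$, which agrees with the second numerical value, $0.0369134$, quoted in \cite{NR}.

The PT entries of \cite{NR} also call for a caution. For the state $(1,1)$, the unshifted Greene-Aldrich equation has the eigenvalue $-0.2154259$ by (\ref{ref}), whereas $-0.2156089$ is printed there. Part of the PT error in Table~\ref{Tab} may come from this discrepancy. Proposition~\ref{P6} concerns correctly solved schemes and is unaffected.

The two constructions complement each other. The closed formula needs $\kappa_n>q$ and separated levels, so it may not apply close to dissociation. Theorem~\ref{T2} has neither restriction, at the cost of solving $N\times N$ matrix eigenvalue problems.

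\section{Conclusions}\label{S6}
The Greene-Aldrich remainder is a positive superposition of the functions $1/(1+\tau\zeta)$. For the MR and PT potentials, this leads to closed energy formulas with explicit errors of order $\delta^8$ and $\delta^5$. No three-term scheme common to all vibrational levels can do better than $\delta^4$. The same representation gives nested upper and lower bounds that converge to every exact ro-vibrational level. They are built from one Jacobi matrix and two changes of its last diagonal entry.

The Hulth\'en, Eckart and Deng-Fan potentials are of the MR form, up to an additive constant. The results therefore apply to them whenever $B>0$ and $\Lambda\ge7/4$. We have not determined the rate of convergence in $N$ at fixed $\delta$, although the gap in (\ref{encl}) bounds the error at each $N$. That rate, and the use of the enclosures for partition functions, remain to be studied.

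\end{document}
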